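\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cn}{{\bf C}^n}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\bf\large AN ELEMENTARY CONSTRUCTION OF THE GREEN FUNCTION\\[2mm]
WITH PRESCRIBED LOCAL INDICATORS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.7cm

{\small {\sc Abstract.} -- We give a short proof of the theorem of Lelong
and Rashkovskii on the existence, continuity and uniqueness of the
pluricomplex Green function with given indicators. It works with maxima and
translates of plurisubharmonic functions. It needs no $L^2$ methods, no
capacity theory, no comparison or domination principle, and no prior
solution of a Dirichlet problem.}

\section{Introduction}

We begin with the definitions and with the standard facts that will be used;
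for the latter see \cite{Kl} and \cite[Ch.~I, \S5; Ch.~III, \S\S3--4]{D3}.

\medskip
$a)$. For an open set $\omega\subset\Cn$ and a finite set $K$, let
$PSH(\omega,K)$ consist of the plurisubharmonic functions on $\omega$ which
are locally bounded off $K$. The subscript in $PSH_-$ means that the
functions are $\le0$. Functions identically equal to $-\infty$ are excluded.

Let $D$ be the unit polydisk, $D_0=\{y\in D:\ y_1\cdots y_n\neq0\}$, and
$y^{[R]}=(|y_1|^R,\ldots,|y_n|^R)$. An {\it indicator} is a function
$\Psi\in PSH_-(D)$ such that
\begin{equation}\label{conic}
\Psi(y^{[R]})=R\,\Psi(y),\qquad y\in D,\ R>0 .
\end{equation}
It depends only on the moduli $|y_k|$, and it is nondecreasing in each of
them by the maximum principle.

If $v$ is plurisubharmonic near $x$, then
$M(y)=\max\{v(x+z):\ |z_k|\le|y_k|\}$ is a finite, nondecreasing, convex
function of the variables $\log|y_k|$. The {\it local indicator} of $v$ at
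$x$, introduced in \cite{LR}, is
\begin{equation}\label{def}
\Psi_{v,x}(y)=\lim_{R\to+\infty}R^{-1}M(y^{[R]}),\qquad y\in D_0 .
\end{equation}
One reads from this formula that $\Psi_{\Psi,0}=\Psi$ for an indicator
$\Psi$, and that
\begin{equation}\label{mono}
v\le w+O(1)\ \text{near }x\quad\Longrightarrow\quad\Psi_{v,x}\le\Psi_{w,x}.
\end{equation}

\medskip
$b)$. If $u$ is the supremum of a family of plurisubharmonic functions and is
locally bounded above, its upper regularization $u^*$ is plurisubharmonic.

Let $u\in PSH(\omega)$, let $U\subset\omega$ be open, and let $w\in PSH(U)$
satisfy $\limsup_{z\to\zeta}w(z)\le u(\zeta)$ for
$\zeta\in\omega\cap\partial U$. Then the function equal to $\max(u,w)$ on $U$
and to $u$ elsewhere is plurisubharmonic on $\omega$. We say that it is
obtained by {\it gluing $w$ to $u$ over $U$}.

\medskip
$c)$. For $u\in PSH(\omega,K)$, the positive measure $(dd^cu)^n$ is defined
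by the recursion $(dd^cu)^k=dd^c[u\,(dd^cu)^{k-1}]$, with
$d^c=(\partial-\bar\partial)/2\pi i$. The definition is local and invariant
under holomorphic changes of coordinates. We need three more properties.
\begin{enumerate}
\item[(M1)] $(dd^c(tu+v))^n\ge t^n(dd^cu)^n+(dd^cv)^n$ for $t>0$, since mixed
products are positive.
\item[(M2)] The measures converge weakly when continuous plurisubharmonic
functions converge locally uniformly.
\item[(M3)] If $u=v$ outside a compact subset of $\omega$, then
$\int_\omega(dd^cu)^n=\int_\omega(dd^cv)^n$, since the two measures differ by
$dd^c$ of a compactly supported current.
\end{enumerate}

\medskip
$d)$. The main result of Lelong and Rashkovskii
\cite[Theorem~3 and Corollary~1]{LR} is that a bounded hyperconvex domain
carries exactly one Green function with prescribed indicators at finitely
many points, and that this function is continuous away from those points.
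Their proof follows Zeriahi \cite{Ze}. It uses the pluripolarity of
negligible sets, a directional form of Demailly's approximation theorem, and
a comparison theorem for unbounded functions.

The shortest route we know of in the literature treats an indicator as a
maximal weight. Existence and continuity then come from Zahariuta's
construction \cite{Za}, which we quote from \cite{R1} and
\cite[\S2.3]{R2}. The Monge--Amp\`ere equation comes from Demailly's
comparison of residual masses \cite{D2} and from the solution of the
Dirichlet problem in a ball \cite{BT1}. Uniqueness comes from a domination
principle (\cite[Lemma~6.3]{R1}, \cite[Theorem~3.6]{ACCP}), which rests on
the theory of \cite{BT2} for discontinuous functions.

\medskip
Below the whole result is derived from $a)$--$c)$ and real analysis.
Continuity is obtained first, by comparing the Green function with its
translates, and this gives two savings. The Dirichlet problem in a ball can
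be replaced by an envelope on all of $\Cn$, where there is no boundary to
control. And the set on which uniqueness might fail is open, so that locality
and (M3) replace the domination principle.

Section~2 collects what is needed on indicators. Section~3 contains two
propositions on Monge--Amp\`ere measures and, as a by-product, the bound for
the residual mass \cite[Theorem~1]{LR}. The main result is proved in
Section~4, as Theorems~\ref{green} and~\ref{uniq}.

The statements are known, and so are the individual devices; our
contribution is the way they are combined. Translations were used to prove
continuity of envelopes by Walsh \cite{W}. Absorbing bounded errors at a pole
by a factor close to $1$ is taken from Demailly \cite{D1}, \cite{D2}. Second
differences of envelopes and perturbation by $|x|^2$ go back to Bedford and
Taylor \cite{BT1}, and the former were applied to envelopes on $\Cn$ by
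Berman \cite[Proposition~2.1]{B}.

\section{Circled functions and indicators}

\begin{prop}\label{bound}
Let $v$ be plurisubharmonic near $x$. The limit (\ref{def}) exists, extends
to an indicator, and is unchanged when $v(x+z)$ is replaced by $v(x+rz)$,
$r>0$. If $v\in PSH_-(x+D)$, then
\begin{equation}\label{schwarz}
v(x+y)\le\Psi_{v,x}(y),\qquad y\in D .
\end{equation}
\end{prop}

{\it Proof} (cf.\ \cite{LR}). Take $x=0$ and suppose first that
$v\in PSH_-(D)$. For $y\in D_0$, the function $m(R)=M(y^{[R]})$ is convex and
$\le0$, so
$$
m(R)\le\frac{R-s}{R'-s}\,m(R'),\qquad 0<s<R<R'.
$$
Letting $s\to0$ shows that $m(R)/R$ is nondecreasing. Hence its limit exists
and lies between $m(1)\ge v(y)$ and $0$. The limit is convex in the variables
$\log|y_k|$, hence plurisubharmonic on $D_0$, and it satisfies (\ref{conic})
there. Being bounded above, it extends plurisubharmonically to $D$ by upper
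limits, which preserves (\ref{conic}) and (\ref{schwarz}).

For $0<r<1$ and $y\in D_0$, choose $c$ with all $|y_k|^c\le r$. Then
$M(y^{[R+c]})\le M(ry^{[R]})\le M(y^{[R]})$, so a dilation affects neither
the existence nor the value of the limit. A dilation and subtraction of a
constant reduce any $v$ to the case already treated.

\begin{prop}\label{ind}
Let $\Psi\in PSH(D,\{0\})$ be an indicator, $\Psi\not\equiv0$. Then
$\Psi(0)=-\infty$, $\Psi$ is continuous on $D\setminus\{0\}$, and $\Psi$
extends to a function in $PSH(\Cn,\{0\})$.
\end{prop}

{\it Proof.} By (\ref{conic}), $\Psi(0)$ is $0$ or $-\infty$, and the first
value would force $\Psi\equiv0$.

Fix $y\in D\setminus\{0\}$ and $R>1$. All $z$ near $y$ satisfy
$|z_k|\ge|y_k|^R$ for every $k$, whence $\Psi(z)\ge R\,\Psi(y)$. So $\Psi$ is
lower, as well as upper, semicontinuous at $y$.

Put $\|y\|=\max|y_k|$ and choose $L>0$ with $\Psi\ge-L$ on $\{\|y\|=1/e\}$.
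Taking $R=-1/\log\|y\|$ in (\ref{conic}) gives $L\log\|y\|\le\Psi(y)\le0$ on
$D$. The extension is obtained by gluing $\Psi$ to $L\log\|y\|$ over $D$.

\section{Monge--Amp\`ere measure at a pole and off the poles}

All our estimates of masses come from the next observation. Its part $b)$ is
a special case of Demailly's comparison theorem \cite{D2}, with his proof.

\begin{prop}\label{mass}
Let $u,w,\psi\in PSH(\omega,K)$.
\begin{enumerate}
\item[a)] If $w\le u$ outside a compact subset of $\omega$, and $w\ge u$ on
an open set $U\subset\omega$, then
$$\int_U(dd^cw)^n\le\int_\omega(dd^cu)^n.$$
\item[b)] If $\psi(x)=-\infty$ and $u\le\psi+O(1)$ near $x$, then
$$(dd^c\psi)^n(\{x\})\le(dd^cu)^n(\{x\}).$$
\end{enumerate}
\end{prop}

{\it Proof.} The function $\max(u,w)$ equals $w$ on $U$ and has the same
total mass as $u$ by (M3). This is $a)$.

For $b)$, take a small ball $B$ centered at $x$, a number $0<t<1$, and
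$w=t\psi-A$ with $A$ so large that $w\le u$ near $\partial B$. Since $\psi$
tends to $-\infty$ at $x$, we have $w\ge u$ near $x$. By $a)$,
$t^n(dd^c\psi)^n(\{x\})\le\int_B(dd^cu)^n$. Let $t\to1$ and shrink $B$.

\begin{theo}\label{res}
If $x\in\omega$ and $f\in PSH(\omega,\{x\})$, then
$\Psi_{f,x}\in PSH(D,\{0\})$ and $(dd^cf)^n\ge\tau\,\delta(x)$, where
$\tau=(dd^c\Psi_{f,x})^n(\{0\})$ and $\delta(x)$ is the unit mass at $x$.
\end{theo}

{\it Proof.} After a dilation and subtraction of a constant,
$f(x+y)\le\Psi_{f,x}(y)\le0$ on $D$, which gives the first assertion. If
$\Psi_{f,x}\equiv0$, then $\tau=0$. Otherwise $\Psi_{f,x}(0)=-\infty$ and
Proposition~\ref{mass}\,$b)$ applies.

\medskip
Away from the poles we need a theorem of Bedford and Taylor \cite{BT1},
usually deduced from their solution of the Dirichlet problem. Here is a
direct proof.

\begin{prop}\label{max}
Let $u\in PSH(\omega)$ be continuous and finite. Suppose that for every ball
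$B\Subset\omega$ and every $w\in PSH(\Cn)$, the inequality $w\le u$ on
$\partial B$ implies $w\le u$ on $B$. Then $(dd^cu)^n=0$.
\end{prop}

{\it Proof.} We work near an arbitrary point, taken as the origin. Write
$B_r=\{|z|<r\}$ and fix $r$ with $B_{3r}\Subset\omega$. For large $A$, the
function $q=A(|z|^2-4r^2)$ is below $u$ on $\overline{B_r}$ and above $u$ on
$\partial B_{3r}$. Gluing $u$ to $q$ over $B_{3r}$ gives a continuous
$\tilde u\in PSH(\Cn)$, equal to $u$ on $\overline{B_r}$ and to $q$ outside
$B_{3r}$.

Given $\eps>0$, choose $f=q+g+\eps/2$, with $g\in C_0^\infty(\Cn)$, such that
$$
f\ge\tilde u\ \text{on }\Cn,\qquad f\le u+\eps\ \text{on }\partial B_r,
\qquad f\ge u+2\eps\ \text{on }B_{r/2}.
$$
(Approximate $\tilde u-q$ within $\eps/2$ and add a nonnegative bump function
supported in $B_r$.) Put
$$
w=\sup\{v\in PSH(\Cn):\ v\le f\}.
$$
Since $w^*\le f$, we have $w=w^*\in PSH(\Cn)$. Clearly $w\ge\tilde u$, and
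the hypothesis applies to $w-\eps$, so
$$
u\le w\le u+\eps\quad\text{on }B_r .
$$
By (M2), it is enough to show that $(dd^cw)^n=0$ on $B_{r/2}$.

The second derivatives of $f$ are bounded on $\Cn$. So, for some $C$ and all
$h\in\Cn$, the plurisubharmonic function
$\frac12[w(z+h)+w(z-h)]-C|h|^2$ is $\le f(z)$, and therefore $\le w(z)$.
Thus the real Hessians of the standard mollifications of $w$ have eigenvalues
$\le2C$. As their traces are nonnegative, they are uniformly bounded. Hence
$w$ has Lipschitz gradient, and by Rademacher's theorem it has a second order
Taylor expansion at almost every point. Moreover, (M2) and dominated
convergence, applied to the mollifications, show that $(dd^cw)^n$ has density
$c_n\det(w_{j\bar k})$, $c_n>0$. The matrix $(w_{j\bar k})$ is positive
semidefinite almost everywhere.

If this measure is not zero on $B_{r/2}$, then $w$ has a Taylor expansion
with $(w_{j\bar k})$ positive definite at some $a\in B_{r/2}$. So there are
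$c>0$, a pluriharmonic polynomial $p$ with $p(a)=w(a)$, and a ball
$B=\{|z-a|<s\}\subset B_{r/2}$ with $cs^2\le\eps$, such that
$$
w(z)\ge p(z)+c|z-a|^2\quad\text{on }\overline B .
$$
Glue $p+cs^2$ to $w$ over $B$. On $B$, the result is at most
$w+\eps\le u+2\eps\le f$, and it exceeds $w$ at $a$. This contradicts the
definition of $w$.

\section{Green function with given indicators}

Let $\Omega\subset\Cn$ be a bounded hyperconvex domain: there is a negative
$\rho\in PSH(\Omega)$ tending to $0$ at $\partial\Omega$. Fix a set
$K=\{x^1,\ldots,x^N\}$ of distinct points of $\Omega$ and indicators
$\Psi_m\in PSH(D,\{0\})$, $1\le m\le N$. Put
$\tau_m=(dd^c\Psi_m)^n(\{0\})$ and
$$
{\cal N}=\{v\in PSH_-(\Omega,K):\ \Psi_{v,x^m}\le\Psi_m\ \text{for all }m\},
\qquad G=\sup_{v\in{\cal N}}v .
$$

\begin{theo}[Lelong--Rashkovskii]\label{green}
The envelope $G$ satisfies:
\begin{enumerate}
\item[a)] $G\in PSH_-(\Omega,K)$;
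\item[b)] $G$ tends to $0$ at $\partial\Omega$;
\item[c)] $\Psi_{G,x^m}=\Psi_m$ for all $m$;
\item[d)] $(dd^cG)^n=\sum_m\tau_m\,\delta(x^m)$;
\item[e)] $G$, extended by $0$ to $\partial\Omega$, is continuous on
$\overline\Omega\setminus K$.
\end{enumerate}
\end{theo}

{\it Proof.} Dilations preserve indicators and masses, so we may assume that
the polydisks $D_m=x^m+D$ have disjoint closures contained in $\Omega$. Let
$P=\{x^m:\ \Psi_m\not\equiv0\}$; at the other points of $K$ the condition
$\Psi_{v,x^m}\le\Psi_m$ holds automatically. Extend
$\psi_m(x)=\Psi_m(x-x^m)$ to $\Cn$ by Proposition~\ref{ind}, or by $0$ if
$x^m\notin P$.

\medskip
{\it Statements $a)$--$c)$.} Choose a constant $C_0$ with
$S=\sum\psi_m-C_0\le0$ on $\Omega$, and then $A>0$ with $A\rho\le S$ on all
$\partial D_m$. Gluing $A\rho$ to $S$ over
$\Omega\setminus\bigcup\overline{D_m}$ gives a function
$\varphi\in PSH_-(\Omega,P)$ which tends to $0$ at $\partial\Omega$ and
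equals $\psi_m+O(1)$ on $D_m$. Thus $\varphi\in{\cal N}$ and
$\varphi\le G\le0$.

By (\ref{schwarz}), every $v\in{\cal N}$ is $\le\psi_m$ on $D_m$, and hence
so is $G^*$. Therefore $G^*\in{\cal N}$ by (\ref{mono}), so $G=G^*$, and
\begin{equation}\label{two}
\psi_m-C\le G\le\psi_m\quad\text{on }D_m
\end{equation}
for some constant $C$. This proves $a)$, $b)$ and $c)$.

We also note that, for an open set $U\Subset\Omega\setminus P$ and a function
$w$ plurisubharmonic near $\overline U$,
\begin{equation}\label{maxi}
w\le G\ \text{on }\partial U\quad\Longrightarrow\quad w\le G\ \text{on }U .
\end{equation}
Indeed, $w\le0$ on $U$ by the maximum principle, so gluing $w$ to $G$ over
$U$ produces a member of ${\cal N}$.

\medskip
{\it Statement $e)$.} Fix $a\in\Omega\setminus P$ and $\eps>0$. Let
$$
U=\{x\in\Omega:\ {\rm dist}(x,P\cup\partial\Omega)>s\}.
$$
We take $0<s<1/2$ so small that $a\in U$, that $G\ge-\eps$ at distance $s$
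from $\partial\Omega$, and that $\eps\psi_m<-C$ on the sphere $|x-x^m|=s$ for
each $x^m\in P$. For $|h|<s$, the function
$$
w(x)=(1+\eps)\,G(x+h)-\eps
$$
is plurisubharmonic near $\overline U$. At distance $s$ from $\partial\Omega$
we have $w\le-\eps\le G$. On the spheres, (\ref{two}) and the continuity of
$\psi_m$ give, for all sufficiently small $h$,
$$
w(x)\le(1+\eps)\,\psi_m(x+h)<\psi_m(x)-C\le G(x).
$$
By (\ref{maxi}), $w\le G$ on $U$. At the point $a-h$ this reads
$$
G(a-h)\ge(1+\eps)\,G(a)-\eps\quad\text{for all small }h .
$$
So $G$ is lower semicontinuous, hence continuous, on $\Omega\setminus P$.
Together with $b)$ this gives $e)$.

\medskip
{\it Statement $d)$.} By (\ref{maxi}) and Proposition~\ref{max},
$(dd^cG)^n=0$ on $\Omega\setminus P$. At $x^m\in P$ the mass equals $\tau_m$,
by (\ref{two}) and Proposition~\ref{mass}\,$b)$ applied in both directions.
Since $\tau_m=0$ for $x^m\notin P$, the proof is complete.

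\medskip
We turn to uniqueness, for which only the total mass matters.

\begin{theo}\label{uniq}
Let $u\in{\cal N}$ tend to $0$ at $\partial\Omega$, and let
$\int_\Omega(dd^cu)^n\le\sum\tau_m$. Then $u=G$. In particular, $G$ is the
only function with properties $a)$--$d)$ of Theorem~\ref{green}.
\end{theo}

{\it Proof.} By definition, $u\le G$. Choose $C_1$ with
$\sigma=|x|^2-C_1\le-1$ on $\Omega$. For $\eps>0$, the set
$$
V=\{x\in\Omega\setminus P:\ u(x)<G(x)+\eps\sigma(x)\}
$$
is open, because $G$ is continuous on $\Omega\setminus P$.

Let $0<t<1$ and $w=tG+\eps\sigma$. Near $\partial\Omega$ we have
$w\le-\eps\le u$. On $V$ we have $w\ge u$, since $tG\ge G$. Near $P$ we have
$w\ge G\ge u$, since $G$ tends to $-\infty$ at the points of $P$. By
Proposition~\ref{mass}\,$a)$ and (M1),
$$
t^n\sum\tau_m+\eps^n\int_V(dd^c|x|^2)^n\le\int_\Omega(dd^cu)^n\le\sum\tau_m .
$$
Letting $t\to1$, we find that the open set $V$ has zero volume, so it is
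empty. Letting $\eps\to0$ gives $u\ge G$ off $P$, while on $P$ both functions
equal $-\infty$.

\medskip
{\it Remarks.}

1. Take $\Omega=D$, $K=\{0\}$ and an indicator $\Psi\in PSH(D,\{0\})$. Then
$G=\Psi$ by (\ref{schwarz}), so $d)$ shows that $(dd^c\Psi)^n$ is
concentrated at the origin. Thus our numbers $\tau$ and $\tau_m$ are the
total masses of the indicators, as in \cite{LR}. This fact was not used in
the proofs.

2. The Schwarz lemma \cite[Theorem~4]{LR} follows as well. If
$g\in PSH_-(\Omega)$ and $\Psi_{g,x^m}\le\Psi_m$ for all $m$, then
$\max(g,G)\in{\cal N}$ by (\ref{schwarz}) and (\ref{mono}), and so $g\le G$.

3. In \cite{LR}, uniqueness is deduced from a comparison theorem for
arbitrary Monge--Amp\`ere measures off $K$ \cite[Theorem~5]{LR}. That theorem
is neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{ACCP} P.~\AA hag, U.~Cegrell, R.~Czy\.z and H.H.~Pham,
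{\it Monge--Amp\`ere measures on pluripolar sets},
J. Math. Pures Appl. {\bf 92} (2009), 613--627.

\bibitem{BT1} E.~Bedford and B.A.~Taylor,
{\it The Dirichlet problem for a complex Monge--Amp\`ere equation},
Invent. Math. {\bf 37} (1976), 1--44.

\bibitem{BT2} E.~Bedford and B.A.~Taylor,
{\it A new capacity for plurisubharmonic functions},
Acta Math. {\bf 149} (1982), 1--40.

\bibitem{B} R.~Berman,
{\it Bergman kernels for weighted polynomials and weighted equilibrium
measures of $\Cn$}, Indiana Univ. Math. J. {\bf 58} (2009), 1921--1946;
arXiv:math/0702357.

\bibitem{D1} J.-P.~Demailly,
{\it Mesures de Monge--Amp\`ere et mesures pluriharmoniques},
Math. Z. {\bf 194} (1987), 519--564.

\bibitem{D2} J.-P.~Demailly,
{\it Monge--Amp\`ere operators, Lelong numbers and intersection theory},
in: Complex Analysis and Geometry, Plenum, New York, 1993, 115--193.

\bibitem{D3} J.-P.~Demailly,
{\it Complex Analytic and Differential Geometry},
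online book, Institut Fourier, Grenoble.

\bibitem{Kl} M.~Klimek,
{\it Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{LR} P.~Lelong and A.~Rashkovskii,
{\it Local indicators for plurisubharmonic functions},
J. Math. Pures Appl. {\bf 78} (1999), 233--247; arXiv:math/9901014.

\bibitem{R1} A.~Rashkovskii,
{\it Relative types and extremal problems for plurisubharmonic functions},
Int. Math. Res. Not. (2006), Art. ID 76283; arXiv:math/0509454.

\bibitem{R2} A.~Rashkovskii,
{\it Analytic approximations of plurisubharmonic singularities},
Math. Z. {\bf 275} (2013), 1217--1238; arXiv:0910.2137.

\bibitem{W} J.B.~Walsh,
{\it Continuity of envelopes of plurisubharmonic functions},
J. Math. Mech. {\bf 18} (1968), 143--148.

\bibitem{Za} V.P.~Zahariuta,
{\it Spaces of analytic functions and complex potential theory},
Linear Topological Spaces and Complex Analysis {\bf 1} (1994), 74--146.

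\bibitem{Ze} A.~Zeriahi,
{\it Pluricomplex Green functions and the Dirichlet problem for the complex
Monge--Amp\`ere operator}, Michigan Math. J. {\bf 44} (1997), 579--596.

\end{thebibliography}

\end{document}
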